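\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,paralist,tikz}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{ques}[lem]{Question}

\title{Cycle extendability is $\Pi_2^p$-complete for\\ Hamiltonian chordal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2015, Borchert, Nicol and Oellermann asked which Hamiltonian locally connected graphs with minimum clustering coefficient at least $1/2$ are fully cycle extendable. We show that recognizing these graphs is $\Pi_2^p$-complete, even when the graph is chordal and a Hamiltonian cycle is supplied. Thus, unless $\mathrm{NP}=\mathrm{coNP}$, neither cycle extendability nor its failure has short certificates in Hamiltonian chordal graphs. The problem stays hard if every negative instance on $N$ vertices has a cycle of length at most $N^{\varepsilon}$ which cannot be enlarged without adding $N^{1-\varepsilon}$ vertices. We also answer a second question of the same authors by showing that Hamiltonicity is NP-complete for locally connected graphs with minimum clustering coefficient at least $1/2$.
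\end{abstract}

\section{Introduction}

Our graphs are finite and simple. A cycle $C$ in a graph $G$ is {\em extendable} if $G$ has a cycle with vertex set $V(C)\cup\{y\}$ for some $y\notin V(C)$. A graph containing a cycle is {\em cycle extendable} if all of its non-Hamiltonian cycles are extendable, and {\em fully cycle extendable} if each vertex also lies in a triangle. A graph is {\em chordal} if each of its induced cycles is a triangle.

Hendry \cite{H90}, who introduced cycle extendability, conjectured that all Hamiltonian chordal graphs have this property. This is true of those which are planar \cite{J02}, interval \cite{AS06,CFGJ06}, split \cite{AS06}, or spider intersection graphs \cite{ABS13}. Lafond and Seamone \cite{LS15} disproved the conjecture, and counterexamples which are strongly chordal or highly connected followed \cite{LSS22,RLWY21}. It remains to decide which Hamiltonian chordal graphs are cycle extendable. To our knowledge, the complexity of the recognition problem has not been determined, even for arbitrary graphs.

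The same issue arises in the study of local conditions. A graph is {\em locally connected} if every neighbourhood $N(v)$ induces a connected subgraph; all $2$-connected chordal graphs are locally connected \cite{BP86}. The {\em clustering coefficient} of $v$ is the proportion of pairs in $N(v)$ which are adjacent. Brause, Rautenbach and Schiermeyer \cite{BRS} proved that a connected graph of order at least $3$ is fully cycle extendable if every neighbourhood satisfies Dirac's minimum degree condition. Borchert, Nicol and Oellermann \cite{BNO} considered an average degree condition instead. They showed that a Hamiltonian locally connected graph with minimum clustering coefficient at least $1/2$ is fully cycle extendable if its maximum degree is at most $6$, and they left two questions open.

\begin{ques}[\cite{BNO}]\label{q1}
Which Hamiltonian locally connected graphs with minimum clustering coefficient at least $1/2$ are fully cycle extendable?
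\end{ques}

\begin{ques}[\cite{BNO}]\label{q2}
Is it NP-complete to decide whether a locally connected graph with minimum clustering coefficient at least $1/2$ is Hamiltonian?
\end{ques}

In this paper, we determine the complexity of cycle extendability and use it to address both questions. In Section~\ref{construct}, we associate a Hamiltonian chordal graph with each quantified Boolean formula. In Section~\ref{hard}, we show that (a) the graph is fully cycle extendable if the formula is true and (b) it has a cycle which is very far from extendable if the formula is false. Recognition is therefore $\Pi_2^p$-complete, and Question~\ref{q1} has no efficiently verifiable answer unless $\mathrm{NP}=\mathrm{coNP}$. A much simpler construction gives a positive answer to Question~\ref{q2}. Section~\ref{open} lists some remaining problems.

\section{A chordal graph for each formula}\label{construct}

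Fix a formula
\[
\Phi=\forall x_1\cdots\forall x_r\,\exists x_{r+1}\cdots\exists x_t\ \varphi,
\]
where $\varphi$ is a conjunction of $m$ clauses, none of which repeats a variable. Deciding whether such a formula is true is $\Pi_2^p$-complete \cite{S76,W76}.

We first encode $\Phi$ in a digraph $D$, using the textbook reduction from satisfiability to directed Hamiltonicity \cite{Sip}. Add the literal $\neg x_0$ to every clause, where $x_0$ is a new variable. Let $L=3m+5$, and let $D$ consist of the following.
\begin{compactitem}
\item For $0\le i\le t$, a {\em row} $p_{i,0},\ldots,p_{i,L}$, with arcs in both directions between consecutive vertices.
\item For $0\le i\le t$, a vertex $s_i$ with arcs to both ends of row $i$ and arcs from both ends of row $i-1$ (modulo $t+1$).
\item For $1\le j\le m$, a vertex $k_j$. If clause $j$ contains $x_i$, we add the directed path $p_{i,3j+2}\,k_j\,p_{i,3j+3}$. If it contains $\neg x_i$, we add the reverse of this path.
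\end{compactitem}
The arcs $p_{i,2}p_{i,3}$ and $p_{i,1}p_{i,0}$ with $1\le i\le r$ are called {\em marked}; they are pairwise vertex-disjoint. Write $e=u^*w^*$ for the arc $p_{0,2}p_{0,3}$. Let $D^\circ$ be obtained from $D-e$ by deleting $p_{i,1}p_{i,2}$ and $p_{i,2}p_{i,1}$ for $1\le i\le r$. In $D^\circ$, a marked arc is the only arc leaving its tail.

\begin{lem}\label{digraph}
The digraph $D$ has the following properties.
\begin{compactenum}[\upshape(a)]
\item $D^\circ$ is strongly connected.
\item Every Hamiltonian cycle of $D$ has exactly $r$ marked arcs.
\item $\Phi$ is true if and only if, for every Hamiltonian cycle $A$ of $D-e$, some Hamiltonian cycle of $D$ contains $e$ and all marked arcs of $A$.
\end{compactenum}
\end{lem}

\begin{proof}
In $D^\circ$, each vertex of row $i$ is joined in both directions to an end of that row. It can thus be reached from $s_i$ and can reach $s_{i+1}$. Each $k_j$ has an arc from a row and an arc to a row, so (a) holds.

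Let $A$ be a Hamiltonian cycle of $D$, and let $y\,k_j\,y'$ be one of the paths added for clause $j$. Suppose that $A$ uses $yk_j$ but not $k_jy'$. Then $A$ enters $y'$ from its other neighbour in the row, and so continues to $y$. The other neighbour of $y$ in the row has only two neighbours in $D$, and one of them, $y$, is no longer available. This is a contradiction.

Hence each visit to a vertex $k_j$ is a detour replacing one arc of a row. Apart from these detours, $A$ enters and leaves each row once, and so runs along it from one end to the other. Set $x_i$ true when row $i$ is traversed in increasing order. The detours show that every clause is satisfied. Conversely, a satisfying assignment gives a Hamiltonian cycle by choosing one true literal in each clause.

For $1\le i\le r$, the cycle uses exactly one marked arc of row $i$, and this arc records the value of $x_i$. This proves (b). The cycle uses $e$ exactly when $x_0$ is true. The clauses hold automatically when $x_0$ is false and reduce to $\varphi$ when $x_0$ is true, which proves (c).
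\end{proof}

We now define a graph $G=G(\Phi,\ell)$ for each integer $\ell\ge2$. We use two devices of Lafond and Seamone \cite{LS15}. A cycle is forced through an edge by pasting a triangle onto that edge, and chordality is obtained from dominating vertices whose cycle edges are already forced. The main new point is that we must control {\em every} cycle of $G$, including those which avoid the pasted triangles.

For each $v\in V(D)$, take seven vertices $v,a_v,b_v,c_v,d_v,g_v,h_v$ and let $B$ be the set of all these vertices. Put
\[
K=\{v,g_v,h_v : v\in V(D)\}.
\]
Let $T_v=\{v,g_v,h_v\}$ for $v\ne u^*$, and let $T_{u^*}=\{u^*,g_{u^*},h_{u^*},w^*\}$. For each $v$, take further two-element sets $P_v^1,\ldots,P_v^\ell$. Take also a set $Z$, whose size is given below, and write $P_v^0=\{d_v\}$ and $P_v^{\ell+1}=Z$. The edges are as follows (see Figure~\ref{gadget}):
\begin{compactitem}
\item $K\cup Z$ is a clique;
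\item $T_v\cup P_v^j\cup P_v^{j+1}$ is a clique for $0\le j\le\ell$;
\item $a_v$ is adjacent to $v,g_v,h_v,d_v$;
\item $b_v$ is adjacent to $a_v,g_v,h_v$;
\item $c_v$ is adjacent to $g_v$, $h_v$, and each out-neighbour of $v$ in $D-e$.
\end{compactitem}
The edges $va_v$, $b_vg_v$, $g_vc_v$ and $h_vd_v$ are {\em heavy}. The edge $c_vw$ is {\em marked} if $vw$ is a marked arc. All other edges defined so far are {\em light}. For each heavy or marked edge, add a vertex adjacent only to its two ends, called the {\em ear} of that edge. Finally, let $M$ be the number of vertices outside $Z$, and set $|Z|=3M$. We write
\[
X=Z\cup\bigcup_{v\in V(D)}\bigl(P_v^1\cup\cdots\cup P_v^\ell\bigr),
\]
so that $V(G)$ is partitioned into $B$, $X$, and the ears.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=0.95,
 k/.style={circle,fill=black,inner sep=2pt},
 o/.style={circle,draw,fill=white,inner sep=2pt},
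 s/.style={draw,rounded corners,inner sep=3pt}]
\node[k,label=above:$v$] (v) at (0,0) {};
\node[o,label=above:$a_v$] (a) at (1.5,0) {};
\node[o,label=above:$b_v$] (b) at (3,0) {};
\node[k,label=above:$g_v$] (g) at (4.5,0) {};
\node[o,label=above:$c_v$] (c) at (6,0) {};
\node[k,label=above:$w$] (w) at (7.5,0) {};
\node[o,label=left:$d_v$] (d) at (1.5,-1.2) {};
\node[k,label=below right:$h_v$] (h) at (4.5,-1.2) {};
\node[s] (p1) at (1.5,-2.5) {$P_v^1$};
\node[s] (p2) at (3,-2.5) {$P_v^2$};
\node[s] (pl) at (6,-2.5) {$P_v^\ell$};
\node[s] (z) at (7.5,-2.5) {$Z$};
\draw[line width=2.5pt] (v)--(a) (b)--(g) (g)--(c) (d)--(h);
\draw (a)--(b) (a)--(d) (b)--(h) (c)--(h) (c)--(w)
      (d)--(p1) (p1)--(p2) (pl)--(z);
\draw[dotted,thick] (p2)--(pl);
\end{tikzpicture}
\caption{Part of $G$ for an arc $vw$ of $D-e$. Vertices of $K$ are black and heavy edges are thick. The ears and many edges incident with $K$ are omitted.}\label{gadget}
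\end{center}
\end{figure}

\begin{prop}\label{chordal}
The graph $G$ is chordal and has minimum clustering coefficient at least $1/2$. In particular, each vertex lies in a triangle.
\end{prop}

\begin{proof}
Delete the ears and then, for each $v$, delete $b_v,a_v,c_v,d_v,P_v^1,\ldots,P_v^\ell$ in this order. The remaining neighbours of each vertex form a clique when it is deleted, and the clique $K\cup Z$ is left. Hence $G$ is chordal.

Each ear has clustering coefficient $1$, while $a_v$ and $b_v$ have coefficients $9/15$ and $4/6$. The coefficient of $d_v$ is $14/21$, or $19/28$ if $v=u^*$. That of $c_v$ is $8/15$ if $v$ is the tail of a marked arc, and at least $4/6$ otherwise. For $1\le j<\ell$, a vertex of $P_v^j$ has at least $7$ neighbours, with at most $4$ non-adjacent pairs among them. A vertex of $P_v^\ell$ has at least $|Z|+6$ neighbours, with $2|Z|$ non-adjacent pairs. A vertex of $K\cup Z$ has at most $4M$ neighbours, including a clique of size $3M$, and $\binom{3M}{2}\ge\frac12\binom{4M}{2}$.
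\end{proof}

Once $K$ and $X$ are present, the other vertices can be chosen almost freely.

\begin{lem}\label{full}
Let $K\cup X\subseteq U\subseteq V(G)$. Suppose that $U$ contains both neighbours of each of its ears, and that $a_v\in U$ whenever $b_v\in U$. Then $G[U]$ is Hamiltonian. In particular, $G$ is Hamiltonian.
\end{lem}

\begin{proof}
Let $F$ be the graph on $(U\cap(B\cup X))\setminus Z$ formed by the following paths, for all $v\in V(D)$:
\begin{compactitem}
\item a path which starts with $h_vd_v$ and then runs through all of $P_v^1,\ldots,P_v^\ell$ in order, where $d_v$ is skipped if $d_v\notin U$;
\item if $a_v\in U$, the path $va_vb_vg_v$, where $b_v$ is skipped if $b_v\notin U$;
\item if $c_v\in U$, the path $g_vc_vw$ when $v$ is the tail of a marked arc $vw$, and the path $g_vc_vh_v$ otherwise.
\end{compactitem}
As the marked arcs are vertex-disjoint, the components of $F$ are paths, possibly trivial. There are at most $M$ of them, and their ends are adjacent to every vertex of $Z$. We can therefore join them into one cycle which uses all of $Z$. This cycle contains each heavy or marked edge with both ends in $U$, so the ears in $U$ can be inserted.
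\end{proof}

\section{Recognizing cycle extendable graphs}\label{hard}

To each arc of $D$ we assign a path in $G[B]$:
\begin{align*}
R_{vw}&=v\,a_v\,d_v\,h_v\,b_v\,g_v\,c_v\,w &&\text{if } vw\ne e,\\
R_{vw}&=v\,a_v\,b_v\,g_v\,c_v\,h_v\,d_v\,w &&\text{if } vw=e.
\end{align*}
For a Hamiltonian cycle $A$ of $D$, let $R(A)$ be the union of the paths $R_{vw}$ over the arcs of $A$. Then $R(A)$ is a Hamiltonian cycle of $G[B]$. It contains all heavy edges, and it contains a marked edge $c_vw$ exactly when $A$ contains $vw$. If $A$ uses $e$, then a vertex of $P_{u^*}^1$ can be inserted into the last edge of $R_e$.

\subsection{False formulas}

\begin{lem}\label{rigid}
Let $C$ be a cycle of $G$ which contains $B$, the ears of all heavy edges, and fewer than $\ell$ vertices of $X$. Then $D$ has a Hamiltonian cycle $A$ which contains every marked arc whose ear is on $C$, and which contains $e$ if $C$ meets $X$.
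\end{lem}

\begin{proof}
Consider a maximal subpath of $C$ within $X$. Its two neighbours on $C$ lie in $K\cup\{d_v:v\in V(D)\}$. If one of them is $d_v$, then the subpath is too short to reach $Z$, so the other lies in $T_v$. In all cases the two neighbours are adjacent. Replace each such subpath by the edge between its neighbours, and do the same for each ear. This gives a Hamiltonian cycle $C_0$ of $G[B]$ through all heavy edges.

Let $n=|V(D)|$. The only edges within $B\setminus K$ are those of the form $a_vb_v$ and $a_vd_v$. Since $va_v$ is heavy, $C_0$ uses at most one of these two for each $v$. As $|B\setminus K|=4n$, at least $8n-2n=6n$ edges of $C_0$ join $B\setminus K$ to $K$. But $|K|=3n$, so equality holds. Thus $C_0$ has no edge within $K$, and it uses exactly one of $a_vb_v$ and $a_vd_v$ for each $v$.

Suppose that it uses $a_vd_v$. The neighbours of $b_v$ on $C_0$ are then $g_v$ and $h_v$. Both edges at $h_v$ are now determined, so $C_0$ contains $R_{vw}$ for some arc $vw\ne e$.

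Suppose instead that it uses $a_vb_v$. The second neighbour of $h_v$ lies outside $K$ and must be $c_v$, so $C_0$ contains the path $va_vb_vg_vc_vh_vd_v$. This path continues to a vertex of $T_v$ and cannot close up. Hence $v=u^*$ and $C_0$ contains $R_e$.

It follows that $C_0=R(A)$ for a Hamiltonian cycle $A$ of $D$, which contains the required marked arcs. An edge of $C_0$ which replaced a subpath in $X$ is not within $K$, so it joins some $d_v$ to $T_v$. It is not $d_vh_v$, since that edge replaced an ear. Hence it is the last edge of $R_e$.
\end{proof}

\begin{prop}\label{no}
If $\Phi$ is false, then $G$ has a cycle $C$ of length at most $12|V(D)|$ such that every cycle $C'$ with $V(C')\supsetneq V(C)$ has at least $|V(C)|+\ell$ vertices.
\end{prop}

\begin{proof}
By Lemma~\ref{digraph}(c), there is a Hamiltonian cycle $A$ of $D-e$ such that no Hamiltonian cycle through $e$ contains all marked arcs of $A$. Form $C$ by inserting an ear into every heavy or marked edge of $R(A)$. Its length is $11|V(D)|+r$.

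Suppose that a cycle $C'$ consists of $V(C)$ and between $1$ and $\ell-1$ further vertices. Let $A'$ be obtained by applying Lemma~\ref{rigid} to $C'$. Then $A'$ contains the marked arcs of $A$, so it avoids $e$, and so $C'$ avoids $X$. The further vertices are therefore ears of marked edges. Now $A'$ has more than $r$ marked arcs, contrary to Lemma~\ref{digraph}(b).
\end{proof}

\subsection{True formulas}

In the next two lemmas, $C$ is an arbitrary cycle of $G$ which is neither Hamiltonian nor extendable, and $U=V(C)$. Orient $C$ and write $x^+$ for the successor of $x$. We use two standard observations.
\begin{compactitem}
\item[(E1)] If $xx'\in E(C)$, then every common neighbour of $x$ and $x'$ is in $U$.
\item[(E2)] If $x,x'\in U$ have adjacent successors, then every common neighbour of $x$ and $x'$ is in $U$.
\end{compactitem}
For (E2), we may assume by (E1) that $x$ and $x'$ are not consecutive. A common neighbour $y\notin U$ would then give the extension $C-xx^+-x'x'^+ +xyx'+x^+x'^+$.

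\begin{lem}\label{noX}
The cycle $C$ avoids $X$.
\end{lem}

\begin{proof}
For $1\le j\le\ell+1$, the vertices of $P_v^j$ have the same closed neighbourhood. By (E1), $U$ contains all of them or none of them.

Suppose that $P_v^j\subseteq U$, where $1\le j\le\ell$, and let $\{i,i'\}=\{j-1,j+1\}$ with $i\ge1$. We claim that $P_v^i\subseteq U$. Otherwise $U$ avoids $P_v^i$, and the successors of the two vertices of $P_v^j$ lie in the clique $T_v\cup P_v^j\cup P_v^{i'}$. Then (E2) gives $P_v^i\subseteq U$ after all.

Now suppose that $C$ meets $X$. The claim gives $Z\subseteq U$. Since $|Z|>M$, some edge of $C$ lies within $Z$, so by (E1) the set $U$ contains $K$ and every $P_v^\ell$. Applying the claim again, we have $K\cup X\subseteq U$. If $b_v\in U$ and $a_v\notin U$, then $C$ contains $b_vg_v$ or $b_vh_v$, contrary to (E1). Hence $U$ satisfies the hypotheses of Lemma~\ref{full}.

Choose $y\notin U$ to be some $a_v$ if possible, and otherwise a vertex of $B$ if possible. If $B\subseteq U$, let $y$ be a missing ear. Then $U\cup\{y\}$ also satisfies the hypotheses of Lemma~\ref{full}, and $C$ is extendable, a contradiction.
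\end{proof}

\begin{lem}\label{standard}
There is a Hamiltonian cycle $A$ of $D-e$ such that $C$ is obtained from $R(A)$ by inserting some ears.
\end{lem}

\begin{proof}
Every heavy or marked edge lies in a triangle of $G[B]$, so by (E1), $C$ is not a triangle containing an ear. By Lemma~\ref{noX}, suppressing the ears of $C$ thus gives a cycle $C_0$ of $G[B]$. A light edge of $C_0$ is also an edge of $C$, and so (E1) applies to it. Since $U$ avoids $Z$ and every $P_v^1$, we obtain the following:
\begin{compactenum}[(i)]
\item $C_0$ has no edge within $K$;
\item if $d_v\in U$, then its neighbours on $C_0$ are $a_v$ and $h_v$.
\end{compactenum}

Call $v\in V(D)$ {\em active} if $U$ meets $\{a_v,b_v,c_v,d_v,g_v,h_v\}$. We show that, for each active $v$, the cycle $C_0$ contains $R_{vw}$ for some arc $vw\ne e$. We omit the subscript $v$ while doing so.

We first check that $g\in U$. By (i) and (ii), one of $a,b,c$ is in $U$. Each of $a$ and $b$ is incident with only one edge which is not light. So if $a\in U$, then $C_0$ has a light edge from $a$ to $\{b,d,g,h\}$, and (E1) gives
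\begin{equation}\label{eqa}
a\in U\ \Longrightarrow\ g,h\in U.
\end{equation}
Similarly, if $b\in U$, then $C_0$ contains the light edge $ba$ or $bh$, and hence
\begin{equation}\label{eqb}
b\in U\ \Longrightarrow\ a\in U.
\end{equation}
If $c\in U$ and $cg\notin E(C_0)$, then $C_0$ has a light edge from $c$ to $K$, because at most one edge at $c$ is marked. The vertex $g$ is adjacent to both ends of this edge. In every case, $g\in U$.

By (i) and (ii), the neighbours of $g$ on $C_0$ are two of $a,b,c$. Thus $a,h\in U$ by \eqref{eqa} and \eqref{eqb}, and $C_0$ has four edges between $\{g,h\}$ and $\{a,b,c,d\}$.

Suppose that $d\notin U$. Then (E1) excludes $ag$ and $ah$ from $C_0$, so the neighbours of $a$ are $v$ and $b$. At most one of the four edges is now incident with $b$, and at most two are incident with $c$, a contradiction. Hence $d\in U$. By (ii), $C_0$ contains the light edge $ad$, which gives $v\in U$. If $b\notin U$, then $C_0$ contains the light edge $ag$, again contrary to (E1). So $b\in U$.

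Apart from $av$, every edge of $C_0$ leaving $\{a,b,d,g,h\}$ ends at $c$. If $av\notin E(C_0)$, then $C_0$ would lie within $\{a,b,c,d,g,h\}$ and would miss $v$. Thus $C_0$ contains $vadh$. The neighbours of $b$ must be $h$ and $g$, the other neighbour of $g$ must be $c$, and the other neighbour of $c$ must be an out-neighbour $w$ of $v$ in $D-e$. This is the path $R_{vw}$.

By (i), $C_0$ is the union of these paths, one for each active vertex. They divide $C_0$ at the vertices of $U\cap V(D)$, so the number of active vertices is $|U\cap V(D)|$. As every active vertex is in $U$, each vertex of $U\cap V(D)$ starts exactly one of the paths. The corresponding arcs therefore form a directed cycle $A$ in $D-e$.

Let $vw$ be an arc of $A$. If it is marked, then $w$ is the only out-neighbour of $v$ in $D^\circ$. Otherwise $c_vw$ is light, and by (E1) all out-neighbours of $v$ in $D-e$ are in $U$. Hence no arc of $D^\circ$ leaves $V(A)$, and $A$ is Hamiltonian by Lemma~\ref{digraph}(a).
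\end{proof}

\begin{prop}\label{yes}
If $\Phi$ is true, then $G$ is fully cycle extendable.
\end{prop}

\begin{proof}
Suppose that $C$ is neither Hamiltonian nor extendable, and take $A$ from Lemma~\ref{standard}. By Lemma~\ref{digraph}(c), some Hamiltonian cycle $A'$ of $D$ contains $e$ and all marked arcs of $A$. Every ear of $C$ can be inserted into $R(A')$. Inserting also one vertex of $P_{u^*}^1$ into $d_{u^*}w^*$ gives an extension of $C$, a contradiction. Each vertex lies in a triangle by Proposition~\ref{chordal}.
\end{proof}

\subsection{Complexity}

We can now prove our main result.

\begin{thm}\label{main}
Deciding whether a graph is cycle extendable, or fully cycle extendable, is $\Pi_2^p$-complete. Moreover, fix $\varepsilon>0$. Given an $N$-vertex chordal graph with minimum clustering coefficient at least $1/2$, together with a Hamiltonian cycle, it is $\Pi_2^p$-hard to distinguish between the following cases:
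\begin{compactenum}[\upshape(a)]
\item the graph is fully cycle extendable;
\item it has a non-Hamiltonian cycle $C$ of length at most $N^\varepsilon$ such that every cycle $C'$ with $V(C')\supsetneq V(C)$ has at least $|V(C)|+\max\{2,N^{1-\varepsilon}\}$ vertices.
\end{compactenum}
\end{thm}

\begin{proof}
Both properties assert that for every non-Hamiltonian cycle there exists an extension, along with conditions which can be checked in polynomial time. They are therefore in $\Pi_2^p$.

Fix an integer $k\ge1/\varepsilon$. Given $\Phi$, let $n=|V(D)|$ and $\ell=(56n)^k$. We can construct $G(\Phi,\ell)$, and the Hamiltonian cycle of Lemma~\ref{full}, in polynomial time. The graph is of the required kind by Proposition~\ref{chordal}. Its order is
\[
N=4M\le4(12+2\ell)n\le(56n)^{k+1},
\]
so $\ell\ge N^{1-\varepsilon}$. Also $12n\le\ell^{1/k}\le N^\varepsilon$. Proposition~\ref{yes} gives (a) when $\Phi$ is true, and Proposition~\ref{no} gives (b) when $\Phi$ is false.
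\end{proof}

Hamiltonian chordal graphs are locally connected, and a $\Pi_2^p$-complete problem lies in NP or in coNP only if $\mathrm{NP}=\mathrm{coNP}$. We thus have the following answer to Question~\ref{q1}.

\begin{cor}
Recognizing the fully cycle extendable graphs among Hamiltonian locally connected graphs with minimum clustering coefficient at least $1/2$ is $\Pi_2^p$-complete. Unless $\mathrm{NP}=\mathrm{coNP}$, the problem is in neither NP nor coNP.
\end{cor}

Let $S$ be a set of positive integers. Following Beasley and Brown \cite{BB11}, call a graph {\em $S$-cycle extendable} if the vertices of each non-Hamiltonian cycle $C$ lie on a cycle of length $|V(C)|+i$ for some $i\in S$. Taking $\ell=1+\max S$ in Propositions~\ref{no} and~\ref{yes} shows that this relaxation is no easier to recognize.

\begin{cor}
For every finite set $S$ of positive integers containing $1$, deciding whether a Hamiltonian chordal graph is $S$-cycle extendable is $\Pi_2^p$-complete.
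\end{cor}

We end the section with Question~\ref{q2}. Hamiltonicity is known to be NP-complete for split graphs (see \cite{M96}), and we only need a version of the usual reduction in which the clique can be enlarged.

\begin{thm}
Hamiltonicity is NP-complete for locally connected split graphs with minimum clustering coefficient at least $1/2$.
\end{thm}

\begin{proof}
It is NP-complete to decide whether a loopless digraph $J$ has a Hamiltonian path from $s$ to $t$ \cite{Sip}. We may assume that no arc enters $s$ and that each $v\ne t$ has an out-neighbour. Let $n=|V(J)|$.

Take a clique $\{v,v':v\in V(J)\}\cup Z$. For each $v$, add a vertex $x_v$ adjacent to $v$ and $v'$. For each $v\ne t$, add a vertex $y_v$ adjacent to $v'$ and to the out-neighbours of $v$. Let $|Z|=3(4n-1)$, which is three times the number of other vertices. Each added vertex has at least two neighbours in the clique, so this split graph is locally connected. The added vertices have clustering coefficient $1$, and the last estimate in the proof of Proposition~\ref{chordal} applies to the others.

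A Hamiltonian path from $s$ to $t$ in $J$ gives a path $s\,x_s\,s'\,y_s\cdots t\,x_t\,t'$, which closes through $Z$ into a Hamiltonian cycle. Conversely, consider a Hamiltonian cycle. Replacing each added vertex by an edge between its two neighbours on the cycle gives $2n-1$ edges on the $2n$ vertices $v,v'$. These edges form a union of disjoint paths, since $Z\ne\emptyset$, and hence a single path. Its ends are $s$ and $t'$, each of which is adjacent to only one added vertex. So the cycle contains $v\,x_v\,v'\,y_v$ for every $v\ne t$, and the vertices of $J$ occur along it in the order of a Hamiltonian path from $s$ to $t$.
\end{proof}

\section{Future work}\label{open}

The neighbourhoods of the vertices $c_v$ encode the arcs of $D$, and we have not tried to make $G$ strongly chordal. Hamiltonicity is NP-complete for strongly chordal graphs \cite{M96}, and Hamiltonian graphs in this class need not be cycle extendable \cite{LSS22,RLWY21}. This suggests the following.

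\begin{ques}
Is cycle extendability $\Pi_2^p$-complete for Hamiltonian strongly chordal graphs?
\end{ques}

Our graphs have a very large clique, which supplies both the Hamiltonian cycle and the bound on the clustering coefficient. At the other extreme, all graphs in Question~\ref{q1} with maximum degree at most $6$ are fully cycle extendable \cite{BNO}.

\begin{ques}
Is there a constant $\Delta$ for which the recognition problem of Question~\ref{q1} remains $\Pi_2^p$-complete on graphs of maximum degree at most $\Delta$?
\end{ques}

\end{document}
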